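# Elliptic Reeb orbits in all genera and the local rules of embedded contact homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the symplectic field theory of an elliptic closed Reeb orbit, with descendants, in all genera and all dimensions. It arises from a quantum double ramification hierarchy by an explicit modification whose pole orders are indices from embedded contact homology (ECH). In dimension three the Hamiltonians have simple spectrum, and their ground states recover the generators, the partition conditions and the index of ECH at elliptic orbits. We also determine in which eigenspaces the multiple covers of a curve in a cobordism contribute.

## Main result and summary

Fabert [F1] used obstruction bundles to show that rational branched covers of orbit cylinders contribute nothing to the differential of symplectic field theory (SFT), and he introduced the SFT of a single closed orbit. The covers do contribute once descendants are inserted [F2], or once the cylinder is replaced by a rigid curve in a cobordism [F3].

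Descendants give commuting operators $H_0,H_1,\dots$, the quantum integrable system which Eliashberg's programme [E] attaches to the orbit. It is known for the circle [E], [D], and in genus zero for closed geodesics [F2]. To our knowledge it has not been computed in all genera for any orbit with irrational rotation. In dimension three there is a second question: how do the rules by which ECH treats multiply covered orbits arise from SFT?

We answer both questions for elliptic orbits. Let $\gamma$ have rotation numbers $\theta_1,\dots,\theta_n$. Let $F_d$ be the span of the monomials $q_\mu=\prod q_{\mu_a}$ for partitions $\mu$ of $d$. We work equivariantly for the torus rotating the normal directions, over
$$\Lambda=\mathbb Q[t_1,\dots,t_n][[u]],\qquad u^2=\hbar .$$
Ordinary SFT is the specialization $t=0$. We write $\Lambda[t^{-1}]$ for $\Lambda$ with all $t_i$ inverted.

The *reference hierarchy* (2.2) is the quantum double ramification hierarchy of Buryak and Rossi [BR] with $n$ Hodge factors. It is quantum KdV for $n=1$ and quantum ILW for $n=2$. If $m_k(\lambda)$ is the number of parts of a partition $\lambda$ equal to $k$, put
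$$J_\theta(\lambda)=\sum_{k\ge1}\ \sum_{j=1}^{m_k(\lambda)}\lfloor j\theta\rfloor .$$

**Main Theorem:** *Near each hyperplane $t_i=0$ the reference hierarchy has simple spectrum on $F_d$, with eigenlines indexed by the partitions $\lambda$ of $d$. A cobordism operator identifies the Fock space $F_d\otimes\Lambda$ of $\gamma$, together with all its Hamiltonians, with the following module. It consists of the vectors in $F_d\otimes\Lambda[t^{-1}]$ whose $\lambda$-component has a pole of order at most $J_{\theta_i}(\lambda)$ along $t_i=0$, for all $i$ and $\lambda$.*

In dimension three, that is for $n=1$, this has the following consequences.

**Corollary:** *At $t=0$ the Hamiltonians of $\gamma$ have simple joint spectrum over $\mathbb Q((u))$, independent of $\theta$:*
$$H_j=\frac{(-\hbar)^j}{4^j(2j+1)!!}\sum_a\lambda_a^{2j+1}\quad\text{on the eigenline }\lambda .$$
*The ground state $\lambda=(1,\dots,1)$ has as leading monomial the incoming ECH partition $P^-_\theta(d)$. The dual ground state has as leading term the outgoing partition $P^+_\theta(d)$.*

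**Corollary:** *Let $C$ be an embedded curve in a four-dimensional cobordism with ends at distinct simple elliptic orbits. The equivariant count of its covers of all genera is diagonal in these eigenlines. Its $\lambda$-component has order exactly*
$$-\tfrac12\sum_k I\big(m_k(\lambda)\,C\big)$$
*at $t=0$, where $I$ is the ECH index. If the normal bundle has negative degree, then the ordinary count of $d$-fold covers is nonzero on the ground state if and only if $I(dC)=0$.*

So the covers of negative ECH index, which do contribute to SFT, cancel exactly on the ground state.

The proof varies the rotation number. Equivariantly all rotation numbers give conjugate Hamiltonians, and only the integral structure changes. It changes at the rational numbers $a/r$. There we filter by the number of ends of multiplicity divisible by $r$ and compute the spectrum of each graded piece.

**Remark (scope):** We define all counts by algebraic virtual classes, for the linear model of the normal bundle, as explained in 0.3. The theorems are proved in this setting. We do not prove a comparison with analytic constructions of SFT such as [I]. We do not treat hyperbolic orbits, and we do not prove a global comparison of SFT with ECH.

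**Remark (earlier work):** The gluing formalism and the proof of proposition 2.2 follow Bryan and Pandharipande [BP]. For trivial rotation, the eigenvalues above are those of the large dispersion limit of quantum KdV, studied in [IR]. Sorting covers by whether a torsion normal bundle pulls back trivially is an idea used for multiple fibres by Lee [Le]. In genus zero, obstruction bundles over elliptic orbits were studied by Hutchings and Taubes [HT], and the crossing of rational rotation numbers by Mikhalkin and Siegel [MS]. Hutchings has also discussed splitting the SFT differential by ECH index in his blog [H3]. The appearance of one copy of ECH for each part size $k$ parallels the product formula of Ionel and Parker [IP] for tori in closed four-manifolds.

After an introductory section, section one defines the counts. Section two treats the obstruction bundles and the cobordism operators. The main theorem is proved in section three and the corollaries in section four.

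## 0. Introduction

### 0.1. Orbit curves over an elliptic orbit

Let $\gamma$ be a simple closed Reeb orbit in a manifold of dimension $2n+1\ge3$. We call it *elliptic* if, in some trivialization, the linearized flow rotates the $i$-th factor of $\mathbb C^n$ with constant speed through the angle $2\pi\theta_i$, where $\theta_i\notin\mathbb Q$. All iterates are then good, and the variables $q_m$ of [EGH] commute. We put
$$F=\mathbb Q[q_1,q_2,\dots]=\bigoplus_d F_d,\qquad \mathfrak z(\mu)=|\operatorname{Aut}\mu|\prod_a\mu_a .$$

Along a branched cover of $\mathbb R\times\gamma$, the normal Cauchy–Riemann operator is a sum of $n$ operators $\bar\partial$. A solution in direction $i$ decays at a positive end of multiplicity $m$ if it has a pole of order at most $\lfloor m\theta_i\rfloor$. It decays at a negative end if it has a zero of order at least $\lfloor m\theta_i\rfloor+1$. So the cokernel is $H^1$ of a sum of line bundles.

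### 0.2. The local rules of embedded contact homology

Let $n=1$. We recall three rules from [H1], [H2].

First, $\gamma$ gives one generator for each total multiplicity $d$.

Second, the ends of the curves counted in ECH have prescribed multiplicities. Let $r$ be the smallest $m\le d$ minimizing $(\lfloor m\theta\rfloor+1)/m$. Then
$$P^-_\theta(d)=(r)\cup P^-_\theta(d-r),\qquad P^+_\theta(d)=P^-_{-\theta}(d).$$

Third, curves are graded by the ECH index. Let $C$ be embedded, of genus $h$, with ends at distinct simple elliptic orbits, and let $c$ be the relative Chern number of its normal bundle. In the notation of [H2] we have $c_\tau=\chi(\dot C)+c$ and $Q_\tau=c$. The definition of the ECH index therefore becomes
$$I(mC)=2\sum_{j=1}^m\Big(1-h+jc+\sum_{z\ \rm pos}\lfloor j\theta_z\rfloor-\sum_{z\ \rm neg}\big(\lfloor j\theta_z\rfloor+1\big)\Big).\tag{0.1}$$

### 0.3. Coherent perturbations

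The moduli spaces of SFT have boundary of codimension one, so the counts depend on coherent perturbations [F1]. In degree $d$, however, we may replace the $\theta_i$ by nearby rational numbers. The linearized flow is then a circle action, which lifts to the obstruction bundles. Dividing the necks by this action replaces the SFT compactification by the space of relative stable maps to an orbifold curve. Counts with invariant perturbations are replaced by Euler classes evaluated on its virtual class.

We take the latter as our definition. Proposition 2.3 shows that the choice of rational numbers changes the result only by an invertible cobordism operator.

## 1. Moduli spaces of branched covers

### 1.1. Labels and framed curves

A *label* is a symbol $\theta^+$ or $\theta^-$ with $\theta\in\mathbb Q$. It stands for a number slightly larger or slightly smaller than $\theta$, and labels are ordered accordingly. We set
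$$\lfloor m\theta^+\rfloor=\lfloor m\theta\rfloor,\qquad \lfloor m\theta^-\rfloor=\lceil m\theta\rceil-1,\qquad -(\theta^\pm)=(-\theta)^\mp .$$

Fix $d$. A *wall* is a fraction with denominator at most $d$. If $w<w'$ are consecutive walls, the labels between $w^+$ and $w'^-$, inclusive, form a *chamber*. On a chamber the numbers $\lfloor m\vartheta\rfloor$ with $m\le d$ are constant. They agree with those of every irrational number in $(w,w')$. We represent an orbit by a *vector label* $\vartheta=(\vartheta_1,\dots,\vartheta_n)$ taken from the chambers of its rotation numbers.

**Definition 1.1:** *A framed curve is a smooth connected projective curve $C$ with line bundles $N_{i,0}$ of degrees $c_i$, for $i=1,\dots,n$, and a nonempty finite set of punctures. Each puncture $z$ is positive or negative and carries a vector label $\vartheta_z$.*

Let $\theta_{z,i}$ be the rational number underlying $\vartheta_{z,i}$, and let $\varrho$ be a common denominator of these numbers. On the root stack $C_\varrho$ of order $\varrho$ at the punctures we have the line bundles
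$$N_i=N_{i,0}\Big(\sum_{z\ \rm pos}\theta_{z,i}\,z-\sum_{z\ \rm neg}\theta_{z,i}\,z\Big).$$

### 1.2. The potentials

Choose a partition $\mu_z$ of $d$ for each puncture. Let $\overline{\mathcal M}_{b,\ell}$ be the Abramovich–Fantechi space [AF] of stable maps $f:\Sigma\to C_\varrho$ relative to the punctures, with the following conventions.

- The ends are unordered and have multiplicities $\mu_z$ over the coarse curve. There are $\ell$ interior marked points.
- The domain may be disconnected, but no connected component is contracted.
- The number of branch points is $b=d\chi(\dot C)-\chi(\dot\Sigma)\ge0$.

The virtual class has complex dimension $b+\ell$ and pushes forward to that of Li's space [Li] of relative maps to $C$. This comparison also makes everything below independent of $\varrho$; see [AF], [AMW], [ACW].

An end of multiplicity $m$ over $z$ is *resonant* in direction $i$ if $m\theta_{z,i}\in\mathbb Z$. Let $\mathcal N_i\subset f^*N_i$ be the sheaf of sections which vanish at the resonant positive ends with a label $\theta^-$ and at the resonant negative ends with a label $\theta^+$. These are exactly the decay conditions of 0.1.

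Write $e_t(V)=\sum_a c_a(V)t^{\operatorname{rk}V-a}$, and let $\pi$ be the universal curve. The fibre of $f^*N_i$ at a resonant end is a torsion line bundle on the moduli space. So if vanishing is imposed at $\epsilon$ ends, then
$$e_{t_i}(-R\pi_*\mathcal N_i)=t_i^{\epsilon}\,e_{t_i}(-R\pi_*f^*N_i).\tag{1.1}$$

We define
$$\sum_b u^b\int_{[\overline{\mathcal M}_{b,\ell}]^{\rm vir}}\ \prod_{i=1}^n e_{t_i}(-R\pi_*\mathcal N_i)\ \prod_{a=1}^{\ell}\psi_a^{j_a}\operatorname{ev}_a^*[\mathrm{pt}]\ \in\ \mathbb Q[t^{\pm1}][[u]] .$$
After multiplication by $\prod_{z\ \rm pos}\mathfrak z(\mu_z)$, these series are the matrix entries of an operator
$$Z(C;\tau_{j_1}\cdots\tau_{j_\ell}):\ \bigotimes_{z\ \rm pos}F_d\longrightarrow\bigotimes_{z\ \rm neg}F_d .$$
Without insertions we write $Z(C)$.

### 1.3. Gluing

We use four standard properties.

**(G1)** *The operator depends only on the genus of $C$, the degrees $c_i$, the signs and labels of the punctures, and the insertions.*

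**(G2)** *Glue a negative puncture of one framed curve to a positive puncture of another with the same label, and add the degrees $c_i$. The operator of the glued curve is the contraction of the two operators, and each insertion may be placed on either piece. The same holds for gluing along two pairs of punctures with labels $(0^+,\dots,0^+)$.*

**(G3)** *The invariants with disconnected domain are the products of those of the connected components.*

**(G4)** *For $C=\mathbb P^1$ with two punctures and connected domain, $\operatorname{ev}^*[\mathrm{pt}]\cap[\overline{\mathcal M}_{b,1}]^{\rm vir}$ pushes forward to the rubber class, compatibly with $\psi$ and the Hodge bundle $\mathbb E$. With ordered ends $\mu,\mu'$, integrals of these classes are therefore integrals over the double ramification cycle $\mathrm{DR}_g(0,\mu,-\mu')$.*

Property (G1) is deformation invariance, (G3) is the product formula of [AF], and (G4) is the rigidification lemma of [MP].

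Property (G2) is the degeneration formula [Li], [AF] at the level of virtual cycles, applied as in [BP]. Let us check the factor coming from the line bundles. Smooth the two curves across a balanced twisted node. Twisting by a multiple of one component extends the $N_i$ over the family. In the normalization sequence of $f^*N_i$, a node contributes $t_i$ if it is resonant and $1$ otherwise. By (1.1) this factor is already included in the two operators, since a given label imposes vanishing on exactly one side of a resonant node. The remaining coefficient is $\mathfrak z(\mu)$, as in Li's formula.

## 2. Obstruction bundle and cobordism operators

### 2.1. Cokernel bundle

**Lemma 2.1:** *Suppose $\deg N_i\le0$ and $\Sigma$ is connected. Then $f^*N_i$ has a nonzero section only if it is trivial. Moreover, $-R\pi_*\mathcal N_i$ is a vector bundle in each of the following cases:*

*(a) $\deg N_i<0$;*

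*(b) $\deg N_i=0$, and in direction $i$ there is a positive puncture with a label $\theta^-$ or a negative puncture with a label $\theta^+$.*

*If (a) or (b) holds for every $i$, then the operators of $C$ have entries in $\Lambda$.*

*Proof:* The bundle $f^*N_i$ has nonpositive degree on every irreducible component. So on each component a section vanishes either identically or nowhere. By connectedness a nonzero section vanishes nowhere. This is impossible in case (a).

In case (b) it forces all ends to be resonant. Every connected component has an end over the distinguished puncture, and sections of $\mathcal N_i$ vanish there. So in both cases $H^0(\mathcal N_i)=0$ on every fibre, and $R^1\pi_*\mathcal N_i$ is locally free. Its equivariant Euler class is a polynomial in $t_i$. $\square$

### 2.2. Cobordism operators and Hamiltonians

Consider $\mathbb P^1$ with all $c_i=0$, a positive puncture labelled $\vartheta$ and a negative puncture labelled $\vartheta'$. Let $\Phi(\vartheta,\vartheta')$ be its operator without insertions. For $\vartheta'=\vartheta$ this curve is the orbit cylinder, and the *Hamiltonian* $H_j(\vartheta)$ is its operator with the single insertion $\tau_j$.

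By lemma 2.1, $H_j(\vartheta)$ has entries in $\Lambda$. So does $\Phi(\vartheta,\vartheta')$ whenever $\vartheta_i\le\vartheta_i'$ for all $i$.

**Proposition 2.2:** *We have $\Phi(\vartheta,\vartheta)=1$ and*
$$\Phi(\vartheta',\vartheta'')\Phi(\vartheta,\vartheta')=\Phi(\vartheta,\vartheta''),\qquad H_j(\vartheta')\Phi(\vartheta,\vartheta')=\Phi(\vartheta,\vartheta')H_j(\vartheta).$$
*The operators $H_j(\vartheta)$ commute with each other.*

*Proof:* All statements except the first follow from (G2). Covers with $b=0$ are unions of unbranched cylinders. On a cylinder of multiplicity $m$ the sheaf $\mathcal N_i$ has degree $\lfloor m\vartheta_i\rfloor-\lfloor m\vartheta'_i\rfloor-1$. Hence
$$\Phi(\vartheta,\vartheta')\,q_\mu=\prod_{i,a}t_i^{\lfloor\mu_a\vartheta_i'\rfloor-\lfloor\mu_a\vartheta_i\rfloor}\,q_\mu+O(u).\tag{2.1}$$
So $\Phi(\vartheta,\vartheta)$ is an invertible idempotent, and therefore the identity. $\square$

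By this and (G3), $H_j$ is the differential operator which counts connected covers carrying the marked point. Let $\mathbf 0^\pm=(0^\pm,\dots,0^\pm)$. For these labels the $N_i$ are trivial, and (1.1) and (G4) give the reference hierarchy
$$H_j(\mathbf 0^+)=\sum_{g,\mu,\mu'}\frac{u^{2g-2+k_++k_-}\,(t_1\cdots t_n)^{k_--1}}{|\operatorname{Aut}\mu|\,|\operatorname{Aut}\mu'|}\Big(\int_{\mathrm{DR}_g(0,\mu,-\mu')}\psi_1^j\prod_i e_{t_i}(\mathbb E^\vee)\Big)\,q_{\mu'}\prod_a\mu_a\frac{\partial}{\partial q_{\mu_a}} .\tag{2.2}$$
Here $\mu,\mu'$ are nonempty partitions of the same size, of lengths $k_+,k_-$. For $\mathbf 0^-$ the exponent $k_--1$ is replaced by $k_+-1$. The integrals are computed by Pixton's formula [JPPZ].

**Proposition 2.3:** *Let $\vartheta$ and $\vartheta'$ differ only in the $i$-th entry.*

*(a) If $\vartheta_i\le\vartheta'_i$ lie in one chamber, then $\Phi(\vartheta,\vartheta')$ is invertible over $\Lambda$ and equals $1$ modulo $u$.*

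*(b) If $\vartheta_i=\theta^-$ and $\vartheta_i'=\theta^+$, with $\theta=a/r$ in lowest terms, then $\Phi(\vartheta,\vartheta')q_\mu=t_i^{\#\mu}q_\mu$. Here $\#\mu$ is the number of parts of $\mu$ divisible by $r$.*

*(c) In all cases $\Phi(\vartheta,\vartheta')$ is invertible over $\Lambda[t_i^{-1}]$.*

*Proof:* Part (a) follows from lemma 2.1 and (2.1). In (b) the curve differs from the orbit cylinder with label $\vartheta$ only by the vanishing conditions at the resonant negative ends. So the claim follows from (1.1) and $\Phi(\vartheta,\vartheta)=1$. Any two labels are joined by finitely many steps of types (a) and (b) and their inverses, which gives (c). $\square$

## 3. Spectrum and wall-crossing

Fix a direction $i$. Since $t_i$ is prime in $\Lambda$, the localization $\Lambda_{(t_i)}$ is a discrete valuation ring. Let $\mathcal O_i$ be its completion and $\Bbbk_i$ its residue field. A bar denotes reduction modulo $t_i$.

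### 3.1. The dispersion relation

Define elements of $\Bbbk_i$ by
$$f_j(m)=m\sum_g u^{2g}\int_{\mathrm{DR}_g(0,m,-m)}\psi_1^j\,(-1)^gc_g(\mathbb E)\prod_{i'\ne i}e_{t_{i'}}(\mathbb E^\vee).$$
For a partition $\lambda$, let $E(\lambda)$ be the sequence $\big(\sum_a f_j(\lambda_a)\big)_{j\ge0}$.

**Lemma 3.1:** *We have*
$$f_j(m)=\frac{(-1)^j\,m^{2j+1}}{4^j(2j+1)!!}\,u^{2j}\prod_{i'\ne i}t_{i'}^{\,j}+O(u^{2j+2}),$$
*with no error term if $n=1$. The map $\lambda\mapsto E(\lambda)$ is injective.*

*Proof:* The cycle has dimension $2g$. So only $g\ge j$ contributes, and only $g=j$ if $n=1$.

Buryak [B] proved that the integrals of $\psi_1^jc_g(\mathbb E)$ over double ramification cycles are the coefficients of the Hamiltonians of the KdV hierarchy, normalized by $w_{t_1}=ww_x+\frac{\varepsilon^2}{12}w_{xxx}$. By the Lenard recursion, the linear part of the $j$-th flow is $\varepsilon^{2j}\partial_x^{2j+1}w/(4^j(2j+1)!!)$. The quadratic terms of the Hamiltonians therefore give
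$$\int_{\mathrm{DR}_j(0,m,-m)}\psi_1^j\,c_j(\mathbb E)=\frac{m^{2j}}{4^j(2j+1)!!}.$$
This proves the formula. It shows that $E(\lambda)$ determines $\sum_k m_k(\lambda)k^{2j+1}$ for all $j$. By Vandermonde's determinant these sums determine $\lambda$. $\square$

### 3.2. The Hamiltonians on a wall

Let $\theta=a/r$ in lowest terms, and let $\vartheta$ have $i$-th entry $\theta^-$ and all other entries $0^-$. Let $G^s\subset F\otimes\Bbbk_i$ be the span of the $q_\mu$ with $\#\mu\ge s$. The associated graded space is $F'\otimes F''$, where
$$F'=\Bbbk_i[q_k:\ r\nmid k]=G^0/G^1,\qquad F''=\Bbbk_i[q_r,q_{2r},\dots].$$

**Proposition 3.2:** *The operator $\bar H_j(\vartheta)$ preserves each $G^s$. Let $H_j'$ be the operator it induces on $F'$. Then on $F'\otimes F''$ it induces*
$$H_j'\otimes1+1\otimes\sum_{m\ge1}r\,f_j(m)\,q_{rm}\frac{\partial}{\partial q_{rm}} .$$

*Proof:* Consider connected covers with $k_+$ positive ends, of which $k'$ are resonant in direction $i$. By (1.1) their contribution to $H_j$ is the integral of the insertion against
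$$t_i^{k'}\,e_{t_i}(-R\pi_*f^*N_i)\prod_{i'\neq i}t_{i'}^{k_+-1}e_{t_{i'}}(\mathbb E^\vee).$$

The bundle $N_i$ has order $r$. It is associated with the cyclic cover $y^r=x$ of $\mathbb P^1$, which is étale over the root stack. So $f^*N_i$ is trivial exactly when the pulled back cover has $r$ connected components. This condition is open and closed on the moduli space, and we treat the two parts separately.

Where $f^*N_i$ is nontrivial, it has no sections by lemma 2.1. Then $e_{t_i}(-R\pi_*f^*N_i)$ is a polynomial, and the contribution vanishes modulo $t_i$ unless $k'=0$. The surviving terms do not lower $\#$. They preserve it only if no end is resonant. Those terms involve only the variables of $F'$, and they make up $H_j'$.

Where $f^*N_i$ is trivial, all ends are resonant, and $e_{t_i}(-R\pi_*f^*N_i)=t_i^{-1}e_{t_i}(\mathbb E^\vee)$. The contribution vanishes modulo $t_i$ unless $k_+=1$. The surviving terms again do not lower $\#$. They preserve it only if there is also a single negative end.

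It remains to evaluate these two-ended terms. Let both ends have multiplicity $rm$. The maps in question are those which lift to the cyclic cover. So the space of relative maps of degree $m$ to that cover is an étale cover of degree $r$ of our locus. The virtual class, $\psi$ and $\mathbb E$ pull back to the corresponding objects, and the point class pulls back to $r$ times the point class. The two factors of $r$ cancel, and by (G4) the sum of the integrals is $f_j(m)/m$. Multiplying by $\mathfrak z((rm))=rm$ gives $rf_j(m)$. $\square$

**Proposition 3.3:** *For every vector label $\vartheta$ there is a splitting*
$$F_d\otimes\mathcal O_i=\bigoplus_{\lambda\vdash d}L^i_\lambda(\vartheta)$$
*into free modules of rank one on which the $H_j(\vartheta)$ act by scalars. These scalars do not depend on $\vartheta$ and reduce to $E(\lambda)$ modulo $t_i$.*

*Proof:* Apply proposition 3.2 with $\theta=0$ and $r=1$. It shows that the $\bar H_j(\mathbf 0^-)$ are triangular, with diagonal entries $E(\mu)$. By lemma 3.1, some finite rational linear combination $H$ of the $H_j$ has pairwise distinct eigenvalues modulo $t_i$.

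By proposition 2.2 the characteristic polynomial of $H(\vartheta)$ does not depend on $\vartheta$. By Hensel's lemma it splits over $\mathcal O_i$, and its roots differ by units. Since $H(\vartheta)$ has entries in $\Lambda$, its eigenprojections are defined over $\mathcal O_i$. The $H_j$ commute with $H$ and so act by scalars on the eigenlines. After inverting $t_i$, the operators $\Phi$ identify the eigenlines for different labels. $\square$

### 3.3. Proof of the main theorem

**Proposition 3.4:** *For all vector labels $\vartheta,\vartheta'$,*
$$\Phi(\vartheta,\vartheta')\,L^i_\lambda(\vartheta)=t_i^{\,J_{\vartheta'_i}(\lambda)-J_{\vartheta_i}(\lambda)}\,L^i_\lambda(\vartheta').$$

*Proof:* The statement is compatible with composition and inversion. By proposition 2.3, changing an entry other than the $i$-th is an isomorphism over $\mathcal O_i$. So is moving the $i$-th entry within a chamber. Neither move changes $J$. We may therefore assume that $\vartheta$ is as in 3.2 and that $\vartheta'$ is obtained by replacing $\theta^-$ with $\theta^+$.

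The number $\lfloor j\vartheta_i\rfloor$ then increases by one if $r\mid j$ and is otherwise unchanged. Writing $\Phi L^i_\lambda(\vartheta)=t_i^{v(\lambda)}L^i_\lambda(\vartheta')$, we must show that
$$v(\lambda)=\sum_k\lfloor m_k(\lambda)/r\rfloor .\tag{3.1}$$

Consider the vectors $x\in F_d\otimes\mathcal O_i$ for which $\Phi x$ is divisible by $t_i^s$. By proposition 2.3(b), their reductions form the degree $d$ part of $G^s$. By proposition 3.3, their reductions also form the sum of the $\bar L^i_\lambda(\vartheta)$ with $v(\lambda)\ge s$. Hence $v(\lambda)=s$ exactly when $E(\lambda)$ occurs in $G^s/G^{s+1}$.

Now consider all degrees together. Let $\mathcal P'$ be the set of partitions $\lambda'$ for which $E(\lambda')$ occurs in $F'$. For a partition $\kappa$, let $\kappa^{[r]}$ be the union of $r$ copies of $\kappa$. By proposition 3.2, the monomial $\prod_a q_{r\kappa_a}\in F''$ has eigenvalue $rE(\kappa)=E(\kappa^{[r]})$. Its filtration degree is the length of $\kappa$.

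Every $E(\lambda)$ occurs exactly once in $F'\otimes F''$, and $E$ is additive and injective. So every partition can be written uniquely as $\lambda=\lambda'\cup\kappa^{[r]}$ with $\lambda'\in\mathcal P'$, and $v(\lambda)$ is the length of $\kappa$. In independent variables $x_1,x_2,\dots$ this gives
$$\sum_{\lambda'\in\mathcal P'}\prod_k x_k^{m_k(\lambda')}=\prod_k\frac{1-x_k^r}{1-x_k}.$$
Thus $\mathcal P'$ consists of the partitions in which every multiplicity is less than $r$. It follows that $m_k(\kappa)=\lfloor m_k(\lambda)/r\rfloor$, which proves (3.1). $\square$

**Theorem 3.5:** *The operator $\Psi=\Phi(\vartheta,\mathbf 0^+)$ intertwines $H_j(\vartheta)$ with $H_j(\mathbf 0^+)$. It maps $F_d\otimes\Lambda$ isomorphically onto*
$$\Big\{x\in F_d\otimes\Lambda[t^{-1}]\ :\ x\in\bigoplus_\lambda t_i^{-J_{\vartheta_i}(\lambda)}L^i_\lambda(\mathbf 0^+)\ \text{ for } i=1,\dots,n\Big\}.$$

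*Proof:* By propositions 2.2 and 2.3, $\Psi$ intertwines the Hamiltonians and is invertible over $\Lambda[t^{-1}]$. An element of $\Lambda[t^{-1}]$ lies in $\Lambda$ if and only if it lies in every $\mathcal O_i$. Apply this to the coordinates of $\Psi^{-1}x$, and use proposition 3.4 with $J_{0^+}=0$. $\square$

For a label representing $\gamma$ we have $J_{\vartheta_i}=J_{\theta_i}$ in degree $d$. So proposition 3.3 and theorem 3.5 prove the main theorem.

## 4. Consequences

We will use two ways of redescribing a framed curve. Neither changes the sheaves $\mathcal N_i$ or the right hand side of (0.1).

*Shift.* Add an integer to a label and compensate in $c_i$. The Hamiltonians and their eigenlines are unchanged.

*Flip.* Regard a positive puncture with label $\vartheta$ as a negative puncture with label $-\vartheta$. This identifies $F_d$ with its dual through $\langle q_\mu,q_{\mu'}\rangle=\mathfrak z(\mu)\delta_{\mu\mu'}$. The operator $H_j(-\vartheta)$ is adjoint to $H_j(\vartheta)$, so $L^i_\lambda(-\vartheta)$ is dual to $L^i_\lambda(\vartheta)$.

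### 4.1. The ground state and the partition conditions

Let $n=1$. The spectrum in the first corollary is given by lemma 3.1 and proposition 3.3. The *ground state* is the line $\bar L_{(1,\dots,1)}$, on which $\sum_a\lambda_a^3$ is smallest.

A cover of the orbit cylinder with positive ends $\mu$ and negative ends $\mu'$ has Fredholm index
$$\operatorname{ind}=b+\operatorname{CZ}(\mu)-\operatorname{CZ}(\mu'),\qquad \operatorname{CZ}(\mu)=\sum_a\big(2\lfloor\mu_a\vartheta\rfloor+1\big).$$
Following [HT], we write $\mu'\prec\mu$ if $\mu$ is joined to $\mu'$ by a nonempty chain of covers of index zero with $b>0$. Such covers increase $\operatorname{CZ}$, so this is a strict partial order. It depends only on the chamber, and it is preserved by adding the same parts to both partitions.

**Lemma 4.1:** *If $\vartheta\le\vartheta'$ lie in one chamber, then $\Phi(\vartheta,\vartheta')$ is independent of $t$. Both it and its inverse send $q_\mu$ to $q_\mu$ plus a combination of the $q_{\mu'}$ with $\mu'\prec\mu$.*

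*Proof:* By Riemann–Roch, a connected cover contributes a multiple of $t^{-\operatorname{ind}/2}$, where
$$\tfrac12\operatorname{ind}=g-1+\sum_a\big(\lfloor\mu_a\vartheta\rfloor+1\big)-\sum_a\lfloor\mu'_a\vartheta\rfloor\ \ge\ 0 .$$
The inequality holds because $|\mu|=|\mu'|$. By lemma 2.1 the contribution is a polynomial, so only covers of index zero contribute. The claim now follows from (G3) and (2.1). $\square$

**Theorem 4.2:** *The ground state in degree $d$ is spanned by a vector*
$$v_d(\vartheta)=q_{P^-_\vartheta(d)}+\sum_{\mu\prec P^-_\vartheta(d)}a_\mu q_\mu .$$
*The dual ground state is spanned by a linear form which is nonzero on $q_{P^+_\vartheta(d)}$ and vanishes on every other $q_\mu$ unless $\mu\succ P^+_\vartheta(d)$.*

*Proof:* We use induction on $d$, starting with $v_0=1$. Let $w=a/r$, in lowest terms, be the upper wall of the chamber of $\vartheta$. By lemma 4.1 we may assume $\vartheta=w^-$.

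The wall $w$ is the minimum of $(\lfloor m\vartheta\rfloor+1)/m$ over $m\le d$, and this minimum is first attained at $m=r$. Write $d=sr+d'$ with $0\le d'<r$. By 0.2, the partition $P^-_\vartheta(d)$ consists of $s$ parts equal to $r$ together with $P^-_\vartheta(d')$.

In degree $d$ we have $G^{s+1}=0$ and $G^s=q_r^s\,F_{d'}\otimes\Bbbk_1$. No partition of $d'$ has a part divisible by $r$. So proposition 3.2 gives
$$\bar H_j(q_r^s\,x)=q_r^s\big(sr\,f_j(1)\,x+\bar H_jx\big)\qquad\text{for }x\in F_{d'} .$$
Hence $q_r^s\,v_{d'}(\vartheta)$ has eigenvalue $d\,f_j(1)$ for all $j$ and spans the ground state. It has the required form by induction.

The dual ground state is $\langle v_d(-\vartheta),\cdot\rangle$. Replacing $\vartheta$ by $-\vartheta$ reverses $\prec$ and exchanges $P^-$ with $P^+$, which gives the second statement. $\square$

### 4.2. Multiple covers and the ECH index

Let $n$ be arbitrary again. For a framed curve $C$, let $I_i(m)$ be the right hand side of (0.1), formed with $c_i$ and the $i$-th entries of the labels.

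**Theorem 4.3:** *The operator $Z(C)$ has entries in $\Lambda[t^{-1}]$. For each $i$ it has the form $\sum_\lambda z_\lambda\,\omega_\lambda$, where $\omega_\lambda$ generates*
$$\bigotimes_{z\ \rm pos}L^i_\lambda(\vartheta_z)^*\otimes\bigotimes_{z\ \rm neg}L^i_\lambda(\vartheta_z)$$
*and*
$$\operatorname{ord}_{t_i}z_\lambda=-\tfrac12\sum_kI_i\big(m_k(\lambda)\big).$$

*Proof:* Call $C$ *good* if the theorem holds for it. Under the gluings of (G2), diagonal tensors contract to diagonal tensors and their orders add. The expression (0.1) is also additive. So a curve glued from good curves is good.

The cylinders defining $\Phi$ are good by propositions 2.3 and 3.4. Gluing them on changes the labels at will. Shifts then change the $c_i$, and flips change the signs of the punctures. Hence goodness depends only on the genus and the number of punctures. It therefore suffices to treat one disc and one pair of pants.

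Take all $c_i=0$ and all labels $\mathbf 0^+$. Give the disc one negative puncture. Give the pair of pants two positive punctures and one negative puncture. For both curves $I_i(m)=0$, and by lemma 2.1 both operators have entries in $\Lambda$.

By (G2), inserting $\tau_j$ on the pair of pants is the same as composing with $H_j$ at any one of its punctures. The eigenvalues separate the partitions, so its operator is diagonal. Choose generators $x_\lambda$ of $L^i_\lambda(\mathbf 0^+)$. Then the pair of pants sends $x_\lambda\otimes x_\lambda$ to $\alpha_\lambda x_\lambda$, and the disc is a vector $\sum_\lambda\beta_\lambda x_\lambda$, with $\alpha_\lambda,\beta_\lambda\in\mathcal O_i$.

Gluing the disc into a positive puncture of the pair of pants gives $\Phi(\mathbf 0^+,\mathbf 0^+)=1$. Thus $\alpha_\lambda\beta_\lambda=1$, and both factors have order zero. $\square$

**Corollary 4.4:** *Let $n=1$ and $\deg N<0$. Then $Z(C)$ is regular at $t=0$. Its value there counts the covers of Fredholm index zero, of all genera, by the Euler classes of their obstruction bundles. The $\lambda$-component of this count is nonzero if and only if $I(m_k(\lambda)C)=0$ for all $k$.*

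*Proof:* The first two statements follow from lemma 2.1 and a dimension count. Each summand in (0.1) is the Euler characteristic of a line bundle of negative degree. Hence $I(mC)\le0$ for all $m$, and theorem 4.3 gives the last statement. $\square$

Theorem 4.3 and the case $\lambda=(1,\dots,1)$ of corollary 4.4 prove the second corollary of the summary.

**Example:** Let $n=1$, $d=2$ and $0<\theta<\frac12$, represented by the label $0^+$. By (2.2),
$$H_1q_2=-\tfrac23u^2\,q_2+ut\,q_1^2,\qquad H_1q_1^2=u\,q_2-\tfrac16u^2\,q_1^2 .$$
At $t=0$ the ground state is $v_2=q_2+\frac u2q_1^2$, in agreement with $P^-_\theta(2)=(2)$.

A rigid plane $C$ with positive end at $\gamma$ has $c=-1$ and $I(2C)=-2$. Its disconnected double cover gives $Z(q_1^2)=1$ at $t=0$. Its branched double covers with one end form a projective line with generic isotropy $\mathbb Z_2$. If $N$ has weights $s_0,s_\infty$ under rotation of the plane, then the obstruction line has weights $\frac12(s_0+s_\infty)$ and $s_\infty$ at the two fixed points. So its Euler number is $\frac14\deg N=-\frac14$, and $Z(q_2)=-\frac u2$. Both covers contribute to SFT, but $Z(v_2)=0$, as corollary 4.4 predicts.

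### 4.3. Higher dimensions

Without equivariant parameters, the splitting into eigenlines is special to dimension three.

**Corollary 4.5:** *If $n\ge2$ and $j\ge1$, then $H_j(\vartheta)$ is nilpotent on $F_d$ at $t_1=\dots=t_n=0$.*

*Proof:* The characteristic polynomial does not depend on $\vartheta$, so we may use (2.2). At $t=0$ only the terms with $k_-=1$ survive, and the operator is triangular with respect to the length of partitions. Its diagonal entries are sums of integrals of $\pm\psi_1^j\,c_g(\mathbb E)^n$ over the cycles $\mathrm{DR}_g(0,m,-m)$. These vanish for $g>0$ by Mumford's relation $c_g(\mathbb E)^2=0$, and for $g=0$ because $j\ge1$. $\square$

In higher dimensions the ECH indices of the individual rotation numbers still determine the whole system, through theorem 3.5. But the eigenvalues of the $H_j$ no longer single out a ground state in the ordinary theory.
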